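# Exact Tracking of All Time-Varying Parameters of a Chaotic System from One Scalar Output

Claude

*Autonomous unpublished manuscript*

**Abstract.** An online method is given for tracking all parameters of a chaotic system from samples of one scalar output while the parameters keep changing. It requires constant parameters to be recoverable on a positive fraction of short time windows. Without noise, arbitrary band-limited variations below a threshold bandwidth are then tracked with an error that decays exponentially to zero, from any initial guess. If every window is informative, noise of size $\varepsilon$ at bandwidth $\Omega$ causes a real-time error $\varepsilon^{1-O(\Omega)}$, and a delay $O(\Omega\log(1/\varepsilon))$ reduces it to $O(\varepsilon)$. Both orders are optimal. The method is applied to the Lorenz and Rössler systems and to the decoding of several messages from one chaotic signal.

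---

A model that synchronizes with a measured signal can be used to learn the parameters of the system that produced it [1–3]. Konnur [1] adjusted all parameters online along the gradient of the squared output mismatch. His simulations showed the estimates recovering after step changes. Convergence proofs for related schemes with constant parameters have since been given [4,5].

Such an estimator should work from one output, tolerate noise, and follow parameters that move. The last demand is the hardest. In the scheme of Ref. [1], the velocity of the estimate is the synchronization error times a sensitivity. With bounded sensitivities, the estimate stops moving as the error vanishes, so persistent variation cannot be followed exactly. Moreover, one measured function is being asked to determine several unknown functions.

Varying parameters have been followed numerically by synchronization [6]. The guarantees known to us are of two kinds. The first bounds the error by a derivative of the parameters of fixed order. This is the first derivative for standard adaptive and moving-horizon estimators [7], the second in a recent scheme that measures the full state [8], or a higher one for local polynomial fits [9]. The second kind gives zero error when the variation belongs to a known finite-dimensional family [10]. The closest precedent for an infinite-dimensional family concerns *linear* channels probed by a designed input, whose band-limited coefficients can be identified from one output [11].

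This Report gives a method for nonlinear autonomous models which (a) tracks all parameters exactly when their variation is band-limited, with no other model of that variation, (b) converges globally from discrete samples, even if long stretches of data carry no information, and (c) comes with noise and delay bounds of optimal order. It combines defect correction [12] with a contraction argument of the kind used in irregular sampling [13]. The step that makes it work is a weighted norm built from the positions of the informative windows.

We first fix the setting. The experimental system and its output are

$$\dot{\mathbf x}=\mathbf f(\mathbf x,\mathbf p(t)),\qquad u=s(\mathbf x,\mathbf p(t)),\tag{1}$$

with $\mathbf f$ and $s$ smooth. The state stays in a box $X\subset\mathbb R^n$ and the parameters in a box $P\subset\mathbb R^m$. Put $Z=X\times P$. All vector norms are maximum norms.

The output is sampled with spacing $h$, with arbitrary errors of size at most $\varepsilon$. Time is divided into windows $I_k=[t_k,t_k+T]$, where $t_k=kT$ and $T=\ell h$. Let $b_k\in\mathbb R^\ell$ hold the samples at $t_k,\dots,t_k+(\ell-1)h$, and let $z_k^*=(\mathbf x(t_k),\mathbf p(t_k))$.

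For $z=(\mathbf y_0,\mathbf c)\in Z$ and a function $\mathbf r$ on $[0,T]$ with supremum norm $\|\mathbf r\|\le1$, the model is

$$\dot{\mathbf y}=\mathbf f(\mathbf y,\mathbf c+\mathbf r(\tau)),\qquad \mathbf y(0)=\mathbf y_0 .\tag{2}$$

Let $S(z,\mathbf r)$ be its $\ell$ output samples, and write $S(z)=S(z,0)$. We take $T$ small enough that these solutions stay in a fixed compact set. Gronwall's inequality, applied to Eq. (2) and its variational equation, gives $B\ge1$ such that

$$\begin{aligned}|S(z,\mathbf r)-S(z,\mathbf r')|&\le B\|\mathbf r-\mathbf r'\|,\\ |S(z,\mathbf r)-S(z)-S(z',\mathbf r)+S(z')|&\le B\|\mathbf r\|\,|z-z'|.\end{aligned}\tag{3}$$

The basic assumption concerns constant parameters only. *There are a compact set $K\subset Z$, a constant $A\ge1$ and a correction rule $U:Z\times\mathbb R^\ell\to Z$ such that*

$$\big|U\big(z,\,S(z^*)-S(z)+e\big)-z^*\big|\le\tfrac14|z-z^*|+A|e|\tag{4}$$

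*for all $z^*\in K$, $z\in Z$ and $e\in\mathbb R^\ell$.* Thus feeding back the output mismatch synchronizes the model, parameters included, with any system started in $K$. An explicit $U$ is constructed below.

Call window $k$ *informative* if $z_k^*\in K$. Define

$$\Lambda=\frac1{96ABT},\qquad \rho=12\Lambda T=\frac1{8AB}.\tag{5}$$

We assume $|\mathbf p(t')-\mathbf p(t_k)|\le\rho$ for $t'\in I_k$ on the windows considered. This holds if $|\dot{\mathbf p}|\le12\Lambda$.

We now construct the estimator. At time $t$ it uses the horizon $J=[t-L,t]$, where $t$ and $L$ are multiples of $T$. Let $\Gamma\subset J$ be a union of informative windows, of total length $|\Gamma|$; a test that selects them from the data is given below. Fix a degree $d\ge1$.

**Lemma 1.** *In each case below there is a $\Lambda$-Lipschitz function $\psi:\mathbb C\to\mathbb R$, harmonic off $\Gamma$, with $\psi(\zeta)-d\log|\zeta|$ bounded near infinity and $\min_J\psi=0$. The weight $w=e^\psi$ satisfies the stated bound.*

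*(i) If $|\Gamma|\ge\kappa L$ and $d\le\kappa\Lambda L/4$, then $w\le(7/\kappa)^d$ on $J$.*

*(ii) If $\Gamma=J$ and $d\le\Lambda L/4$, then for $0\le\tau\le L/2$,*

$$w(t-\tau)\le\max\{1,\ e^{8d^2/(\Lambda L)-\Lambda\tau}\}.$$

*Proof.* Let $g$ be analytic off $\Gamma$ and real on $\mathbb R\setminus\Gamma$. Suppose that $\operatorname{Im}g<0$ in the upper half-plane, $|g|\le\Lambda$, and $\zeta g(\zeta)\to d$ at infinity. By Stieltjes inversion, $g$ is the Cauchy transform of a positive measure $\mu$ on $\Gamma$, with mass $d$ and density at most $\sup|g|/\pi$. Its potential $\int\log|\zeta-\tau|\,d\mu(\tau)$ is continuous and has gradient of length $|g|$ off $\Gamma$. Subtracting the minimum over $J$ gives $\psi$. It remains to choose $g$.

For (i), take a multiple of the Ahlfors function of $\Gamma$ [14],

$$g(\zeta)=\frac{4d}{|\Gamma|}\tanh\Big(\frac14\int_\Gamma\frac{d\tau}{\zeta-\tau}\Big).$$

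In the upper half-plane the integral has imaginary part in $(-\pi,0)$. Hence $\operatorname{Im}g<0$ and $|g|\le4d/|\Gamma|\le\Lambda$. On $J$ the potential is at most $d\log L$. It is at least $d[\log(\pi|\Gamma|/8)-1]$, the value obtained by packing the mass around the point at the maximal density $4d/(\pi|\Gamma|)$. The difference is at most $d\log(8e/\pi\kappa)\le d\log(7/\kappa)$.

For (ii), translate $J$ to $[-l,l]$ and take

$$g(\zeta)=\frac{2d}{\sqrt{\zeta^2-a^2}+\sqrt{\zeta^2-l^2}},\qquad l^2-a^2=(2d/\Lambda)^2 .$$

Both roots are chosen in the quadrant of $\zeta$, so their sum is at least as large in modulus as their difference. The product of sum and difference is $l^2-a^2$, which gives $|g|\le\Lambda$. On the real axis, $\psi'=\operatorname{Re}g$ vanishes on $(-a,a)$ and is positive on $(a,l)$. Since $\psi$ is even, it is zero on $[-a,a]$. The bound follows from the Lipschitz property and $l-a\le(l^2-a^2)/l=8d^2/(\Lambda^2L)$. ∎

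These bounds have the forms of the Remez and Coppersmith–Rivlin inequalities [15]. What we need in addition is that $\log w$ varies slowly everywhere, even at the edges of long gaps.

Write $w_k=w(t_k)$, with $k$ running over the windows of $\Gamma$. Start from arbitrary points $z_k^0\in Z$. Given $z_k^i=(\mathbf y_k^i,\mathbf c_k^i)$, fit a polynomial $\mathbf q^i$ of degree at most $d$ by

$$\mathbf q^i\in\arg\min_{\mathbf q}\ \max_k\frac{|\mathbf q(t_k)-\mathbf c_k^i|}{w_k}.\tag{6}$$

Let $\mathbf r_k^i(\tau)$ be $\mathbf q^i(t_k+\tau)-\mathbf q^i(t_k)$, with each component clipped to $[-\rho,\rho]$. Then update

$$z_k^{i+1}=U\big(z_k^i,\ b_k-S(z_k^i,\mathbf r_k^i)\big).\tag{7}$$

One iteration takes $m$ linear programs, and one model integration and one evaluation of $U$ per window.

Let $E_d$ be the error of best uniform approximation of $\mathbf p$ on $J$ by polynomials of degree at most $d$.

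**Theorem 1.** *In either case of Lemma 1, for every initial guess, every $i\ge0$ and every $t'\in J$,*

$$|\mathbf q^i(t')-\mathbf p(t')|\le C\,w(t')\,\big(\varepsilon+E_d+2^{-i}\big),\tag{8}$$

*where $C=22AB\max\{1,\operatorname{diam}Z\}$.*

*Proof.* We first show that a polynomial $R$ of degree at most $d$ with $|R(t_k)|\le\beta w_k$ for all $k$ satisfies

$$|R|\le2\beta w\ \text{ on }\mathbb C,\qquad |R(t')-R(t_k)|\le6\Lambda T\beta w_k\ \text{ on }I_k.\tag{9}$$

It suffices to treat one component. Put $M_0=\max_\Gamma|R|/w$. The function $\log|R|-\psi$ is subharmonic off $\Gamma$ and bounded above near infinity. The maximum principle therefore gives $|R|\le M_0w$ everywhere.

Cauchy's estimate on circles of radius $1/\Lambda$ gives, on $I_k$,

$$|R'|\le\Lambda e^{1+\Lambda T}M_0w_k\le3\Lambda M_0w_k .$$

Hence $M_0\le e^{\Lambda T}(\beta+3\Lambda TM_0)$. Since $\Lambda T\le1/96$, we obtain $M_0\le2\beta$, and Eq. (9) follows.

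Now let $\mathbf Q$ be a best approximant of $\mathbf p$, and put

$$\sigma_i=\max_k|z_k^i-z_k^*|/w_k .$$

Because $w_k\ge1$, the objective in Eq. (6) is at most $\sigma_i+E_d$ at $\mathbf Q$, and so also at $\mathbf q^i$. Thus Eq. (9) applies to $\mathbf q^i-\mathbf Q$ with $\beta=2(\sigma_i+E_d)$.

The true increment $\mathbf r_k^*(\tau)=\mathbf p(t_k+\tau)-\mathbf p(t_k)$ lies in the clipping box. Clipping therefore cannot increase the distance to it, and

$$\|\mathbf r_k^i-\mathbf r_k^*\|\le2E_d+12\Lambda T(\sigma_i+E_d)w_k.\tag{10}$$

Dropping indices, the mismatch in Eq. (7) equals $S(z^*)-S(z)+e$, where

$$\begin{aligned}e={}&[b-S(z^*,\mathbf r^*)]+[S(z^*,\mathbf r^*)-S(z^*,\mathbf r)]\\&+[S(z^*,\mathbf r)-S(z^*)-S(z,\mathbf r)+S(z)].\end{aligned}$$

By Eq. (3),

$$|e|\le\varepsilon+B\|\mathbf r-\mathbf r^*\|+B\rho|z-z^*|.$$

Insert this and Eq. (10) into Eq. (4), divide by $w_k$, and use Eq. (5). The result is

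$$\sigma_{i+1}\le\big(\tfrac14+\tfrac18+\tfrac18\big)\sigma_i+A\varepsilon+\big(2AB+\tfrac18\big)E_d .$$

Consequently

$$\sigma_i\le2^{-i}\operatorname{diam}Z+2A\varepsilon+\big(4AB+\tfrac14\big)E_d.$$

Finally, Eq. (9) gives $|\mathbf q^i-\mathbf p|\le(4\sigma_i+5E_d)w$ on $J$, which implies Eq. (8). ∎

The bound on $\sigma_i$ also controls the unmeasured states. The estimate can be used until the next update: the same proof bounds its error on $[t,t+T]$ by $e^{\Lambda T}$ times the right side of Eq. (8) at $t$, with $E_d$ taken over the extended interval.

We say that $\mathbf p$ has *bandwidth* $\Omega$ if it extends to an entire function of exponential type at most $\Omega$ that maps $\mathbb R$ into $P$. Its spectrum can be any subset of $[-\Omega,\Omega]$. Bernstein's inequality gives $|\mathbf p^{(j)}|\le M\Omega^j$, where $M$ is the radius of $P$. The drift assumption then holds if $M\Omega\le12\Lambda$.

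In the next statement, $i$ is large enough that $2^{-i}$ is below the bound used for $\varepsilon+E_d$. The constant $C'$ does not depend on $t$, $\varepsilon$, $\eta$, $W$ or $\Omega$.

**Corollary.** *Keep the drift assumption, and suppose that $|\Gamma|\ge\kappa L$ on the horizons used.*

*(a) If $|\mathbf p^{(j)}|\le\eta$ for some $j\ge2$, a fixed horizon gives error at most $C'(\varepsilon+\eta)$.*

*(b) If $\mathbf p$ is analytic with a fixed bound in the strip $|\operatorname{Im}t|<W$, with $W$ large, and $\varepsilon=0$, the error is at most $C'e^{-\kappa^2\Lambda W/20}$.*

*(c) If $\mathbf p$ has bandwidth $\Omega\le\kappa^2\Lambda/52$ and $\varepsilon=0$, the choice $L=T\lfloor t/2T\rfloor$ gives, for large $t$,*

$$|\mathbf q(t)-\mathbf p(t)|\le C'e^{-\kappa\Lambda t/8}.\tag{11}$$

*For small $\varepsilon>0$, a horizon of order $\log(1/\varepsilon)$ gives error at most $C'\varepsilon^\theta$, where*

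$$\theta=1-\frac{\log(7/\kappa)}{\log(\kappa\Lambda/e\Omega)}>0 .$$

*(d) If $\Gamma=J$, the bandwidth is $\Omega<\Lambda/32$, and $0<\varepsilon<1$, then for a suitable $L$ and $0\le\tau\le L/2$,*

$$|\mathbf q(t-\tau)-\mathbf p(t-\tau)|\le C'\max\{\varepsilon,\ \varepsilon^{1-32\Omega/\Lambda}e^{-\Lambda\tau}\}.\tag{12}$$

*The delay $\tau=(32\Omega/\Lambda^2)\log(1/\varepsilon)$ is admissible and gives error at most $C'\varepsilon$.*

*Proof.* Interpolation at Chebyshev points gives

$$E_d\le\frac{2(L/4)^{d+1}}{(d+1)!}\sup_J|\mathbf p^{(d+1)}|.$$

For (a), take $d=j-1$ and any fixed $L\ge4d/(\kappa\Lambda)$.

For (b) and (c), take $d=\lfloor\kappa\Lambda L/4\rfloor$. In (b), let $L$ be $\kappa W/5$ rounded down to a multiple of $T$. Cauchy's estimate gives $E_d=O((\kappa/20)^{d+1})$. Since $7/20<1/e$, Eq. (8) is $O(e^{-d-1})$.

In (c), the inequality $(d+1)!\ge((d+1)/e)^{d+1}$ gives $E_d\le2M\gamma^{d+1}$, where $\gamma=e\Omega/(\kappa\Lambda)$. Since $7\gamma/\kappa\le7e/52<1/e$, the noise-free error is again $O(e^{-d-1})$, which is Eq. (11). With noise, take the least $L$ for which $\gamma^{d+1}\le\varepsilon$. Then $\gamma^d>\varepsilon$, so $(7/\kappa)^d\le\varepsilon^{\theta-1}$.

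For (d), take $d=\lceil\log(1/\varepsilon)\rceil$ and $d/(4\Omega)\le L\le d/(2\Omega)$. Then $d\le\Lambda L/4$ and $E_d\le2M(e/8)^{d+1}\le2M\varepsilon$. Also

$$8d^2/(\Lambda L)\le(32\Omega/\Lambda)\log(1/\varepsilon)+1.$$

Lemma 1(ii) now gives Eq. (12). The stated delay is at most $d/(8\Omega)\le L/2$. ∎

Equation (11) is the main result: $m$ unknown functions are tracked exactly from one sampled signal. Only the values of $\mathbf p$ on $J$ enter the proof. Hence Eq. (11) holds eventually even after finitely many step changes at unknown times.

We next construct $U$. For constant parameters, let $V(z)$ be the vector of output derivatives of orders $0,\dots,\ell-1$ at $\tau=0$. Call $z^*$ *regular* if, for some $\ell$, there are polynomials $D$ and $\mathbf N$ with

$$D(V(z))\,z=\mathbf N(V(z))\ \text{ on }Z,\qquad D(V(z^*))\ne0.\tag{13}$$

This is the usual algebraic form of global identifiability [16]. It suffices that $z=\mathbf N/D$ wherever $D\neq0$, since both polynomials can be multiplied by $D$. Regular points form a relatively open subset of $Z$.

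**Proposition.** *Let $K_0$ be a compact set of regular points. For some $\ell$ and all small $h$, Eq. (4) holds on a set $K\supset K_0$ with an explicit rule $U$. For $A$ large enough and $\varepsilon$ small enough, a test on $b_k$ accepts every window with $z_k^*\in K_0$ and accepts only informative windows.*

*Proof.* Cover $K_0$ by finitely many identities (13), and combine them as $D=\sum D_\alpha^2$ and $\mathbf N=\sum D_\alpha\mathbf N_\alpha$. Then $D(V)\ge2\delta$ on $K_0$ for some $\delta>0$. Put $K=\{z\in Z:D(V(z))\ge\delta/2\}$.

Let $\Phi(v)$ be $\mathbf N(v)/D(v)$ clipped to $Z$, or any point of $Z$ if $D(v)=0$. There is $C_1$ with

$$|\Phi(v)-z^*|\le C_1|v-V(z^*)|$$

for all $v$ and all $z^*\in K$. For $v$ near $V(z^*)$ this follows from smoothness, and otherwise from the boundedness of $Z$.

Let $\Delta_h$ map $\ell$ samples to their forward difference quotients of orders $0,\dots,\ell-1$. Its norm is at most $(2/h)^{\ell-1}$ for $h\le1$. Each quotient is an average of the corresponding derivative over a time at most $\ell h$. Hence the supremum and the Lipschitz constant of $\Delta_hS-V$ on $Z$ are at most $C_2h$. Define

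$$U(z,e)=\Phi\big(V(z)+\Delta_he\big).\tag{14}$$

The left side of Eq. (4) is then at most $C_1C_2h|z-z^*|+C_1(2/h)^{\ell-1}|e|$. This proves Eq. (4) for small $h$.

Accept window $k$ if $D(\Delta_hb_k)\ge\delta$. By Eqs. (3) and (5),

$$|\Delta_hb_k-V(z_k^*)|\le C_2h+(2/h)^{\ell-1}\big(\varepsilon+1/(8A)\big).$$

Take $h$ small, then $A$ large and $\varepsilon$ small, so that the two values of $D$ differ by at most $\delta/2$. The test then has the stated properties. ∎

The Lorenz system provides the first application:

$$\dot x_1=p_1(x_2-x_1),\quad \dot x_2=p_2x_1-x_2-x_1x_3,\quad \dot x_3=x_1x_2-p_3x_3,\tag{15}$$

with positive parameters and output $u=x_1$. For constant parameters,

$$x_2=u+\dot u/p_1,\qquad p_1ux_3=-F,\qquad F=\ddot u+(p_1+1)\dot u+p_1(1-p_2)u.\tag{16}$$

Substitution into the third equation gives

$$\begin{aligned}0={}&u\dddot u-\dot u\ddot u+u\ddot u-\dot u^2+u^3\dot u+p_1(u\ddot u-\dot u^2+u^4)\\&+p_3\,u(\ddot u+\dot u)+p_1p_3\,u\dot u+p_1p_3(1-p_2)\,u^2 .\end{aligned}\tag{17}$$

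We claim that every point with $x_1=0$ and $x_2\ne0$, that is, every transversal switch between the lobes, is regular. At such a point $u=0$ and $\dot u\ne0$. Suppose that along its trajectory

$$c_1(u\ddot u-\dot u^2+u^4)+c_2u(\ddot u+\dot u)+c_3u\dot u+c_4u^2\equiv0 .$$

Evaluation at the switch gives $c_1=0$, and we may divide by $u$.

If $c_2\neq0$, then $F$ is a linear combination of $u$ and $\dot u$. It vanishes at the switch, so it is a multiple of $u$, and $x_3$ is constant. Then $x_1x_2=p_3x_3$ is constant, although it has a simple zero. This contradiction shows that $c_2=0$, and $c_3=c_4=0$ follows.

The four analytic functions are therefore linearly independent. Some $4\times4$ minor of their derivatives at the switch is nonzero. Cramer's rule, applied to the derivatives of Eq. (17), expresses the four coefficients rationally in the derivatives of $u$. These coefficients give $p_1$, $p_2$ and $p_3$. The state follows from Eq. (16) and its derivative,

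$$p_1[(\dot u-p_3u)x_3+u^2x_2]=-\dot F.$$

This proves the claim.

Fix $\delta_0>0$, and let $K_0$ be a small compact neighborhood of $\{x_1=0,\ |x_2|\ge\delta_0\}$ in $Z$. For small $h$, a window containing such a switch starts in $K_0$ and contains no second one. Thus, *if each horizon used contains at least $\lambda L$ switches with $|x_2|\ge\delta_0$, the Corollary applies with $\kappa=\lambda T$.* Long passages near the origin, where the output is uninformative, are allowed.

The Lorenz system also shows that part (a) is sharp. Take a trajectory inside $X$ with constant parameters inside $P$, and a smooth bump $\chi(t)$ supported where $x_3>0$. For small $a$, the replacements

$$x_3\to x_3+a\chi,\qquad p_2\to p_2+a\chi,\qquad p_3\to p_3-\frac{a(\dot\chi+p_3\chi)}{x_3+a\chi}\tag{18}$$

give another solution of Eq. (15) with exactly the same $x_1$ and $x_2$. The new parameters have derivatives $O(a)$ up to any fixed order. Under $|\mathbf p^{(j)}|\le\eta$, every estimator therefore has worst-case error at least a constant times $\eta$, even with continuous noise-free data.

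The second application is the Rössler system,

$$\dot x_1=-x_2-x_3,\quad \dot x_2=x_1+p_1x_2,\quad \dot x_3=p_2+x_3(x_1-p_3),\tag{19}$$

with $u=x_2$. Put $\bar u=u+\ddot u$. For constant parameters, $x_1=\dot u-p_1u$ and $x_3=p_1\dot u-\bar u$, so

$$\bar u\dot u-\dot{\bar u}=p_2+p_1(\dot u^2+u\bar u-\ddot u)+p_3\bar u-p_1^2u\dot u-p_1p_3\dot u.\tag{20}$$

By Cramer's rule, a point is regular wherever the Wronskian of the five functions $1,\ \dot u^2+u\bar u-\ddot u,\ \bar u,\ u\dot u,\ \dot u$ is nonzero.

This Wronskian is a polynomial in the state, and it is not identically zero for any $\mathbf p$. To see this, rescale $t=\lambda\tau$ and let $\lambda\to0$. Equation (20) becomes $u'''=u'u''$, which has the solution $u=-2\log\tau$. On this solution the five rescaled functions tend to

$$1,\quad(2-4\log\tau)/\tau^2,\quad2/\tau^2,\quad4\log\tau/\tau,\quad-2/\tau .$$

These are independent, so the Wronskian is nonzero somewhere for small $\lambda$. The Corollary thus applies whenever a positive fraction of the windows start a fixed distance away from a proper algebraic subset of $Z$.

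We now show that the remaining bounds cannot be improved in form. Theorem 1 and its proof allow explicit $T$-periodic time dependence. They therefore cover the simplest carrier,

$$u=p_1(t)\cos t+p_2(t)\sin t,\qquad P=[-1,1]^2.\tag{21}$$

Here $n=0$, $h=\pi/2$ and $T=2\pi$. The first two samples of a window give constant parameters directly, so every window is informative.

The signals $\mathbf p=\pm a(\sin t,-\cos t)$ both produce zero output. Hence some bound on the bandwidth is necessary in part (c). Taking $a=e^{-W}$ shows that the error in part (b) cannot decay faster than exponentially in $W$. For part (d) we have the following.

**Theorem 2.** *Let $0<\Omega\le1$, and let $\varepsilon$ be small enough. Any estimator that observes Eq. (21) continuously up to time $t$, with noise at most $\varepsilon$, has a worst-case error at time $t-\tau$ of at least*

$$\tfrac12\big(c\,\varepsilon^{1-\Omega/120}e^{-\tau}-\varepsilon\big)$$

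*over signals of bandwidth $\Omega$. Here $c>0$ is an absolute constant.*

*Proof.* After a time shift and a rotation of $\mathbf p$, the present time is $0$. Put $Y=\log(1/\varepsilon)/(3\Omega)$, with $\varepsilon$ so small that $\Omega^2Y\ge1$. Define the even function

$$\phi(v)=\exp\big[(1+\mathrm i)\big(Y-\sqrt{Y^2+v^2}\big)\big].$$

It is analytic for $|\operatorname{Im}v|<Y$, and $\phi(\sqrt{t^2-2Yt})=e^{(1+\mathrm i)t}$ for $t\le0$.

For real $v$, let $\omega=\sqrt{Y^2+v^2}$. Then $\omega-Y\ge v^2/(2\omega)$. Replacing $v$ by $v\pm\mathrm i\beta$, with $0\le\beta<Y$, changes the root by at most $(2|v|\beta+\beta^2)/\omega$. Using $2\sqrt2|v|\beta\le v^2/4+8\beta^2$, we get

$$|\phi(v\pm\mathrm i\beta)|\le\exp\big(10\beta^2/Y-v^2/(4\omega)\big).$$

Shifting the contour in the Fourier integral gives

$$|\hat\phi(\xi)|\le C_3\sqrt Y\,e^{10\beta^2/Y-\beta|\xi|}.\tag{22}$$

With $\hat\phi$ normalized so that $\phi(v)=\int\hat\phi(\xi)\cos(\xi v)\,d\xi$, set

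$$H(t)=\int_{-\Omega}^{\Omega}\hat\phi(\xi)\cos\big(\xi\sqrt{t^2-2Yt}\big)\,d\xi .$$

This function is entire, of exponential type at most $\Omega$. On the real line $t^2-2Yt\ge-Y^2$, so Eq. (22) with $\beta=0$ gives

$$|H|\le C_4e^{2\Omega Y}=C_4\varepsilon^{-2/3}.$$

For $t\le0$, Eq. (22) with $\beta=\Omega Y/20$ bounds the omitted tail:

$$|H(t)-e^{(1+\mathrm i)t}|\le C_4e^{-\Omega^2Y/40}=C_4\varepsilon^{\Omega/120}.$$

Take $p_1+\mathrm ip_2=\pm\mathrm iaH$, with $a=\varepsilon^{1-\Omega/120}/C_4$. Both signals have bandwidth $\Omega$ and Euclidean length at most $1$. Their outputs $\operatorname{Re}[(p_1+\mathrm ip_2)e^{-\mathrm it}]$ are at most $\varepsilon$ in modulus for $t\le0$, so both are compatible with the zero record. At time $-\tau$ they are opposite and have Euclidean length at least $ae^{-\tau}-\varepsilon$. Any estimate misses one of them by the stated amount. ∎

Together with Eq. (12), this shows that the best real-time exponent for Eq. (21) is $1-\Theta(\Omega)$. The least delay that gives error $O(\varepsilon)$ is $\Theta(\Omega\log(1/\varepsilon))$. Similar trade-offs occur when an analytic function is recovered from direct samples [17].

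These results bear on communication with chaos. Several messages can be sent on one chaotic signal by letting each modulate a different parameter [18]. An error-driven receiver recovers such messages with lag and crosstalk. Suppose that three arbitrary messages, within the bandwidth and drift limits above, modulate the three Lorenz parameters, and that the transmitter keeps switching lobes at a positive rate. Then Eq. (11) decodes all three from noise-free samples of $x_1$, in real time, with an error that tends to zero exponentially. With channel noise, the error is at most $C'\varepsilon^\theta$.

To summarize, a robust rule for estimating constant parameters on a positive fraction of windows yields a globally convergent tracker for varying ones. The tracker is exact for band-limited variation, and its bounds under uniform excitation have optimal order.

There are three limitations. The constants are conservative, and no numerical tests are reported. Memory grows as the logarithm of the inverse target accuracy. Finally, the fraction of informative windows is a hypothesis on the trajectory, although it can be checked from the data. Condition (13) has been verified here for the two outputs above, and not for the other outputs or the hyperchaotic example of Ref. [1].

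---

[1] R. Konnur, Phys. Rev. E **67**, 027204 (2003); arXiv:nlin/0405046.

[2] U. Parlitz, Phys. Rev. Lett. **76**, 1232 (1996).

[3] A. Maybhate and R. E. Amritkar, Phys. Rev. E **59**, 284 (1999).

[4] E. Carlson, J. Hudson, A. Larios, V. R. Martinez, E. Ng, and J. P. Whitehead, Discrete Contin. Dyn. Syst. **42**, 3809 (2022).

[5] J. Newey and J. P. Whitehead, arXiv:2610.02686; see also M. J. Ahmad, A. Biswas, and K. Hoffman, arXiv:2606.29291.

[6] F. Sorrentino and E. Ott, Chaos **19**, 033108 (2009).

[7] J. E. Gaudio, A. M. Annaswamy, E. Lavretsky, and M. A. Bolender, arXiv:1911.03810; J. D. Schiller and M. A. Müller, "Moving horizon estimation for nonlinear systems with time-varying parameters," IFAC-PapersOnLine (2024).

[8] C. Yuan and M. Zhou, arXiv:2610.20322.

[9] Y. Zhu and P. R. Pagilla, J. Dyn. Syst. Meas. Control **128**, 691 (2006); D. Kristensen and Y. J. Lee, arXiv:1904.05209.

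[10] M. Niedźwiecki, *Identification of Time-Varying Processes* (Wiley, 2000); A. Saoud, R. S. Johnson, and R. G. Sanfelice, arXiv:2603.02534.

[11] T. Kailath, IRE Trans. Inf. Theory **8**, 229 (1962); P. A. Bello, IEEE Trans. Inf. Theory **15**, 469 (1969); G. E. Pfander and D. F. Walnut, *ibid.* **52**, 4808 (2006).

[12] H. J. Stetter, Numer. Math. **29**, 425 (1978).

[13] H. G. Feichtinger and K. Gröchenig, SIAM J. Math. Anal. **23**, 244 (1992).

[14] Ch. Pommerenke, Arch. Math. **11**, 270 (1960).

[15] T. Erdélyi, J. Comput. Appl. Math. **47**, 167 (1993); D. Coppersmith and T. J. Rivlin, SIAM J. Math. Anal. **23**, 970 (1992); E. A. Rakhmanov, Ann. Math. **165**, 55 (2007).

[16] L. Ljung and T. Glad, Automatica **30**, 265 (1994); H. Hong, A. Ovchinnikov, G. Pogudin, and C. Yap, Commun. Pure Appl. Math. **73**, 1831 (2020).

[17] R. B. Platte, L. N. Trefethen, and A. B. J. Kuijlaars, SIAM Rev. **53**, 308 (2011); L. Demanet and A. Townsend, arXiv:1605.09601.

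[18] U. Parlitz and L. Kocarev, Int. J. Bifurcation Chaos **6**, 581 (1996).
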